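\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rk}{\operatorname{rk}}

\title{Gallai's question for $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallai asked in 1966 whether the longest paths of a connected graph always have a
vertex in common. The answer is negative in general. In 2018, Golan and Shan showed
that it is positive for $2P_2$-free graphs, and in 2023, Long, Milans, and Munaro
extended this to every forbidden linear forest on at most four vertices. For
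$P_5$-free graphs the question was left open, and three vertices were later shown to
suffice to meet all longest paths. In this paper we settle this case: in every
connected $P_5$-free graph, one vertex lies on all longest paths. We prove the same
for longest cycles in $2$-connected $P_5$-free graphs, where $P_5$ is best possible.
Both results hold for arbitrary positive vertex weights. The proof is similar in spirit to the method
of avoiding sets of lexicographically maximal rank, due to Gurvich, Krnc, Milani\v{c},
and Vyalyi. We close with some open questions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Any two longest paths of a connected graph intersect. In 1966, Gallai~\cite{Gallai}
asked whether there is always a vertex that belongs to \emph{all} longest paths; such
a vertex is now called a \emph{Gallai vertex}. Walther~\cite{Walther} gave a
counterexample in 1969, and one on twelve vertices was found by Walther and
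Voss~\cite{WV} and by Zamfirescu~\cite{Zam}. Attention then turned to graph classes
in which the answer is positive. For classes defined by forbidden induced subgraphs,
the work has gone in two directions.

First, Gallai vertices were found in a number of subclasses of the connected
$P_5$-free graphs. Klav\v{z}ar and Petkov\v{s}ek~\cite{KP} treated split graphs in
1990. In 2018, Golan and Shan~\cite{GS} showed that in a connected $2P_2$-free graph
every vertex of maximum degree is a Gallai vertex. Cerioli and Lima~\cite{CL} treated
$P_4$-sparse graphs, starlike graphs, and $(P_5,K_{1,3})$-free graphs. Lima and
Nikabadi~\cite{LN} treated the $P_5$-free graphs that also exclude a triangle, a paw,
or a diamond.

Second, in 2023, Long, Milans, and Munaro~\cite{LMM} studied the graphs $H$ such that
every connected $H$-free graph has a Gallai vertex. They proved that such a graph $H$
is a linear forest on at most nine vertices, and that every linear forest on at most
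four vertices has the property, as does $5P_1$. The smallest connected graph left
undecided by their work is $P_5$. Both directions thus lead to the following question
(see~\cite{LMM,LN}).

\begin{quote}
\emph{Does every connected $P_5$-free graph have a Gallai vertex?}
\end{quote}

The strongest earlier result for the whole class that we know of is due to de Lima,
Nikabadi, and Rz\k{a}\.zewski~\cite{LNR}: in a connected $P_5$-free graph, some set of
at most three vertices meets every longest path.

In this paper we answer the question affirmatively, together with its analogue for
longest cycles.

\subsection{Our approach}

Bonamy, Defrain, Hatzel, and Thiebaut~\cite{BDHT} proved that a graph with an induced
$k$-vertex path has an avoidable one. Gurvich, Krnc, Milani\v{c}, and
Vyalyi~\cite{GKMV} reproved and extended this result by considering \emph{avoiding
sets}, that is, connected sets of vertices that stay away from some copy of a given
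graph. They choose such a set to be maximal or, in a refined version, choose a
sequence of such sets of lexicographically maximal rank. Any unwanted configuration
is then excluded because it provides a vertex on the boundary of an avoiding set that
can be used to raise the rank.

Our argument is similar in spirit, with longest paths in place of induced copies of a fixed graph. A
vertex that is not a Gallai vertex lies in a connected set avoided by a longest path.
We assign a rank to each vertex and show that the boundary of this set contains a
vertex of larger rank. The rank has two coordinates. The second is the degree, and
the step that raises it is modeled on the argument of Golan and Shan~\cite{GS}. The
degree alone is not enough for $P_5$-free graphs (see Example~\ref{ex:degree}). The
first coordinate, which we call the \emph{level}, measures how much a longest path is
forced to leave unused if it misses the vertex.

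The next two subsections contain the definitions and the statements of the results.

\subsection{Avoiding sets, anchors, and ranks}\label{subsec:def}

Let $G$ be a graph in which every vertex $v$ has a weight $w(v)>0$. The weight $w(Q)$
of a subgraph or a vertex set $Q$ is the total weight of its vertices. We treat two
cases in parallel.
\begin{itemize}
\item In the \emph{path case}, $G$ is connected, and a \emph{route} is a path of
maximum weight.
\item In the \emph{cycle case}, $G$ is $2$-connected, and a \emph{route} is a cycle of
maximum weight.
\end{itemize}
Routes need not be induced. When all weights are equal to $1$, the routes are the
longest paths or the longest cycles. A set $U\subseteq V(G)$ is \emph{avoiding} if
$G[U]$ is connected and some route is disjoint from $U$. We will work with the
avoiding sets that are maximal for a given route.

\begin{defn}\label{def:frame}
A \emph{frame} is a pair $(R,U)$, where $R$ is a route and $U$ is the vertex set of a
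component of $G-V(R)$. The \emph{attachments} of the frame are the vertices of
$S=N(U)$, and its \emph{far part} is the set $B=V(G)\setminus N[U]$. The
\emph{segments} of the frame are the components of $R-S$. The \emph{trace} of an
attachment $s$ is the set $T(s)=N(s)\cap B$.
\end{defn}

Note that $S$ is a nonempty subset of $V(R)$, that every segment lies in $B$, and that
there are no edges between $U$ and $B$.

\begin{defn}\label{def:anchor}
An attachment $x$ of a frame is an \emph{anchor} of the frame if
\begin{enumerate}[(A1)]
\item $T(x)$ is a union of vertex sets of components of $G[B]$, and
\item $T(x)$ is not a proper subset of the trace of any attachment.
\end{enumerate}
The \emph{value} of the anchor $x$ is the largest weight of a segment contained in
$T(x)$.
\end{defn}

The value is well defined. Indeed, $x$ is adjacent to an end of some segment (see
Lemma~\ref{lem:frame}(i)), and by (A1) this whole segment lies in $T(x)$. We now come
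to the main definition.

\begin{defn}\label{def:rank}
The \emph{level} $\lambda(x)$ of a vertex $x$ is the largest value of $x$ over all
frames of which it is an anchor; if there is no such frame, then $\lambda(x)=0$. The
\emph{rank} of $x$ is the pair $\rk(x)=(\lambda(x),d(x))$, where $d(x)$ is the degree
of $x$ in $G$. Ranks are compared lexicographically.
\end{defn}

\begin{example}\label{ex:degree}
Take two disjoint triangles and a vertex $s$ adjacent to all six of their vertices.
Add a neighbor $v$ of $s$, and attach seven leaves to $v$. This graph is $P_5$-free.
Its longest paths have seven vertices and consist of $s$ and the two triangles. Hence
they all miss $v$, the unique vertex of maximum degree. In the path case with unit
weights, the set $U$ of every frame consists of $v$ and the leaves, and $s$ is an
anchor of value~$3$. Thus $\rk(s)=(3,7)$, while $\rk(v)=(0,8)$.
\end{example}

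\subsection{Results}

Our main result identifies a vertex common to all routes.

\begin{thm}\label{thm:main}
Let $G$ be a $P_5$-free graph with positive vertex weights. In both the path case and
the cycle case, every vertex of maximum rank belongs to all routes.
\end{thm}

With unit weights, we obtain the answer to the question above and its counterpart for
cycles.

\begin{cor}\label{cor:paths}
In every connected $P_5$-free graph, all longest paths have a common vertex.
\end{cor}

\begin{cor}\label{cor:cycles}
In every $2$-connected $P_5$-free graph, all longest cycles have a common vertex.
\end{cor}

For cycles, no other connected forbidden induced subgraph gives a larger class with
this property.

\begin{thm}\label{thm:dichotomy}
For a connected graph $H$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item In every $2$-connected $H$-free graph, all longest cycles have a common vertex.
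\item $H$ is a path on at most five vertices.
\end{enumerate}
\end{thm}

For longest paths, Corollary~\ref{cor:paths}, the results of~\cite{LMM}, and
Proposition~\ref{prop:P8} decide the corresponding question for every connected graph
$H$ other than $P_6$ and $P_7$. We do not resolve these two cases.

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} fixes the notation and collects three standard lemmas. In
Section~\ref{sec:anchors}, we show what a route must leave unused when it misses an
anchor. Section~\ref{sec:negative} presents the examples that limit our results. In
Section~\ref{sec:positive}, we prove Theorems~\ref{thm:main} and~\ref{thm:dichotomy}.
Section~\ref{sec:open} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and undirected. We write $P_k$ for the path on $k$
vertices. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to
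$H$. For $X\subseteq V(G)$, the subgraph induced by $X$ is $G[X]$, the set of vertices
outside $X$ with a neighbor in $X$ is $N(X)$, and $N[X]=N(X)\cup X$. We call $X$
\emph{connected} if $G[X]$ is connected. A vertex outside $X$ is \emph{complete} to $X$
if it is adjacent to every vertex of $X$. A path \emph{through} $X$ is a path with both
ends outside $X$ whose interior is nonempty and contained in $X$. If $X$ is connected,
then any two vertices of $N(X)$ are joined by a path through $X$.

We fix a direction on each route. When the route is clear from the context, $v^-$ and
$v^+$ denote the predecessor and the successor of a vertex $v$ on it. In the cycle
case, every frame has at least two attachments, since a unique attachment would be a
cut vertex.

The first lemma consists of the usual exchange arguments for longest paths and cycles,
as in the work of Chv\'atal and Erd\H{o}s~\cite{CE}.

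\begin{lem}\label{lem:frame}
Let $(R,U)$ be a frame with set of attachments $S$ and far part $B$.
\begin{enumerate}[(i)]
\item For every $s\in S$, the vertices $s^-$ and $s^+$ exist and belong to $B$.
\item The set $\{s^-: s\in S\}$ is independent.
\item If a segment $Q$ lies between two consecutive attachments $s$ and $s'$, then the
interior of every $s,s'$-path through $U$ has weight at most $w(Q)$.
\item In the path case, let $s$ be the first attachment on $R$ and let $Q$ be the
segment preceding it. Then every path in $G[U]$ that starts at a neighbor of $s$ has
weight at most $w(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $s$ were an end of $R$, we could extend $R$ into $U$. If two attachments were
joined by an edge of $R$, we could replace this edge by a path through $U$. Both
operations increase the weight. Hence $s^-$ and $s^+$ exist and are not attachments.

(ii) Suppose that $s^-$ and $t^-$ are adjacent for some distinct $s,t\in S$. Delete
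the edges $s^-s$ and $t^-t$ from $R$, and add the edge $s^-t^-$ and an $s,t$-path
through $U$. The result is a path, or a cycle in the cycle case, that contains $V(R)$
and a vertex of $U$. This is a contradiction.

(iii), (iv) Otherwise, replacing $Q$ by the path in question increases the weight
of~$R$.
\end{proof}

The assumption that $G$ is $P_5$-free enters only through the next lemma. Observations
of this kind are common in the study of $P_5$-free graphs; see, e.g.,~\cite{CNST}.

\begin{lem}\label{lem:P5}
Let $(R,U)$ be a frame in a $P_5$-free graph.
\begin{enumerate}[(i)]
\item Every attachment that is not complete to $U$ satisfies \textup{(A1)}.
\item Let $s$ and $z$ be distinct nonadjacent attachments. Then every vertex of
$T(s)\setminus T(z)$ is adjacent to every vertex of $T(z)\setminus T(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $s$ be such an attachment. Since $U$ is connected, $G[U]$ has an edge $uu'$
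such that $s$ is adjacent to $u$ and not to $u'$. If (A1) fails, then $G[B]$ has an
edge $bb'$ such that $s$ is adjacent to $b$ and not to $b'$. Then $(u',u,s,b,b')$ is an
induced $P_5$.

(ii) A shortest $s,z$-path through $U$ is induced and has at least three vertices. If
$b\in T(s)\setminus T(z)$ and $b'\in T(z)\setminus T(s)$ are nonadjacent, then adding
$b$ and $b'$ to it gives an induced path on at least five vertices.
\end{proof}

The third lemma is classical for unit weights (see~\cite{Gro}). We include the proof
to cover arbitrary weights.

\begin{lem}\label{lem:two}
In the cycle case, any two routes have at least two common vertices.
\end{lem}

\begin{proof}
Let $R$ and $R'$ be routes, each of weight $W$. Suppose first that they are disjoint.
By Menger's theorem they are joined by two disjoint paths that meet $R\cup R'$ only in
their ends. These ends divide each of $R$ and $R'$ into two arcs. Pairing the arcs of
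$R$ with those of $R'$ and adding both paths to each pair, we obtain two cycles.
Together they cover $R$ and $R'$, and they cover the four ends twice, so their total
weight exceeds $2W$. This is a contradiction.

Suppose next that $V(R)\cap V(R')=\{u\}$. Let $L$ be a shortest path from $R-u$ to
$R'-u$ in $G-u$, with ends $a\in V(R)$ and $a'\in V(R')$. Pair the two $u,a$-arcs of
$R$ with the two $u,a'$-arcs of $R'$, and add $L$ to each pair. The two resulting
cycles have total weight at least $2W+w(a)+w(a')$, again a contradiction.
\end{proof}

\section{The method of anchors}\label{sec:anchors}

Throughout this section, $G$ is $P_5$-free. We first show that a route missing an
anchor also misses its trace. We then deduce that such a route has a segment heavier
than the level of the anchor.

\subsection{A route that misses an anchor misses its trace}

\begin{lem}\label{lem:trace}
Let $x$ be an anchor of a frame $(R,U)$, and let $T$ be its trace. Let $(R',U')$ be a
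frame with $x\in U'$. Then $T\subseteq U'$.
\end{lem}

\begin{proof}
The symbols $S$, $B$, and $T(\cdot)$, as well as predecessors and successors, refer to
the frame $(R,U)$. All vertices of $T$ are adjacent to $x$, so each of them belongs
either to $U'$ or to the set $X=T\cap V(R')$. Suppose for a contradiction that
$X\neq\emptyset$.

Every vertex of $X$ is an attachment of $(R',U')$. By Lemma~\ref{lem:frame}(i), it has
two neighbors along $R'$, and neither of them has a neighbor in $U'$. Let $Z$ be the
set of all these neighbors along $R'$, taken over all vertices of $X$. Mapping each
vertex of $X$ to the next vertex of $R'$ shows that
\begin{equation}\label{eq:XZ}
|Z|\ge |X|.
\end{equation}

Fix $z\in Z$. Then $z$ is distinct from $x$ and nonadjacent to it, so $z\notin T$.
Since $z$ has a neighbor in $T$, it does not belong to $U$, and by (A1) it does not
belong to $B\setminus T$. Hence $z\in S\setminus\{x\}$.

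We claim that $T(z)\subseteq T$. Otherwise, there is a vertex
$b'\in T(z)\setminus T$. By (A2), there is then also a vertex $b\in T\setminus T(z)$.
Lemma~\ref{lem:P5}(ii), applied to $x$ and $z$, shows that $b$ and $b'$ are adjacent.
This contradicts (A1) and proves the claim.

In particular, $z^-$ and $z^+$ belong to $T$. They do not belong to $U'$, because $z$
has no neighbor in $U'$. Therefore,
\[
z^-,z^+\in X\qquad\text{for all } z\in Z .
\]
Let $z_0$ be the first vertex of $Z$ on $R$, where in the cycle case we traverse $R$
starting from $x$. Then $z_0^-$ is not the successor of any vertex of $Z$. Thus $X$
contains the $|Z|$ successors of the vertices of $Z$ and the further vertex $z_0^-$.
This gives $|X|\ge |Z|+1$, contradicting~\eqref{eq:XZ}.
\end{proof}

\subsection{A route that misses a vertex has a heavy segment}

\begin{lem}\label{lem:segment}
Let $(R',U')$ be a frame and let $x\in U'$. Then $(R',U')$ has an attachment $s$ such
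that the segment containing the predecessor of $s$ on $R'$ has weight greater than
$\lambda(x)$.
\end{lem}

\begin{proof}
If $\lambda(x)=0$, then any attachment will do. Assume that $\lambda(x)>0$. Then $x$ is
an anchor of a frame $(R,U)$ that has a segment $Q=(f_1,\dots,f_q)$ of weight
$\lambda(x)$ contained in the trace of $x$. Put $F=V(Q)\cup\{x\}$. We have
$w(F)>\lambda(x)$, and $F\subseteq U'$ by Lemma~\ref{lem:trace}.

Since $x$ is complete to $V(Q)$, the following holds.
\begin{equation}\label{eq:fan}
\text{For every $f\in F\setminus\{f_1\}$, the graph $G[F]$ has a Hamiltonian path from
$f_1$ to $f$.}
\end{equation}
Indeed, for $f=x$ take $(f_1,\dots,f_q,x)$, and for $f=f_j$ with $j\ge 2$ take
\[
(f_1,\dots,f_{j-1},x,f_q,f_{q-1},\dots,f_j).
\]
In particular, every vertex of $F$ is an end of a Hamiltonian path of $G[F]$.

\medskip
\noindent\emph{The path case.}
Let $s$ be the first attachment on $R'$. Take a shortest path in $G[U']$ from a
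neighbor of $s$ to $F$, and continue it along a Hamiltonian path of $G[F]$. We obtain a
path in $G[U']$ of weight at least $w(F)$ that starts at a neighbor of $s$. By
Lemma~\ref{lem:frame}(iv), the segment preceding $s$ has weight at least
$w(F)>\lambda(x)$.

\medskip
\noindent\emph{The cycle case.}
We first show that, after possibly reversing the numbering of $Q$, there are disjoint
connected sets $A_1,A_2\subseteq U'$ and distinct attachments $u_1,u_2$ of $(R',U')$
such that
\begin{equation}\label{eq:A}
f_1\in A_1,\qquad F\setminus\{f_1\}\subseteq A_2,\qquad
u_i\in N(A_i)\ \text{ for } i=1,2.
\end{equation}

Suppose that $q=1$. By Menger's theorem, there are two disjoint paths from $\{f_1,x\}$
to $V(R')$, each meeting $R'$ only in its last vertex. Let $u_1$ and $u_2$ be the last
vertices of the paths starting at $f_1$ and at $x$, respectively, and let $A_1$ and
$A_2$ consist of their remaining vertices.

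Suppose now that $q\ge 2$. By Lemma~\ref{lem:two}, the cycles $R$ and $R'$ have at
least two common vertices, and none of these lies in $F$. Follow $R$ from $f_1$ away
from $Q$ until it first meets $R'$, at a vertex $u_1$, and call this path $L_1$. Define
$L_2$ and $u_2$ in the same way, starting from $f_q$. The paths $L_1$ and $L_2$ are
disjoint, and apart from $u_1$ and $u_2$ they lie in $U'$. At most one of them contains
$x$, so we may assume that $x\notin V(L_1)$. The sets
\[
A_1=V(L_1)\setminus\{u_1\}\qquad\text{and}\qquad
A_2=(F\setminus\{f_1\})\cup (V(L_2)\setminus\{u_2\})
\]
are then disjoint and connected, and they satisfy~\eqref{eq:A}.

Since $U'$ is connected, we can add its remaining vertices one at a time to $A_1$ or
$A_2$, keeping both sets connected. We may thus assume that $A_1\cup A_2=U'$. Give each
attachment of $(R',U')$ a label $i\in\{1,2\}$ such that it has a neighbor in $A_i$,
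choosing label $1$ for $u_1$ and label $2$ for $u_2$. Both labels occur, so there are
attachments $s_1$ and $s_2$ that are consecutive on $R'$ and have labels $1$ and $2$,
respectively. Let $Q'$ be a segment between them.

Take a path from $s_1$ to $f_1$ with all vertices other than $s_1$ in $A_1$. Take also
a shortest path from $s_2$ to $F\setminus\{f_1\}$ with all vertices other than $s_2$ in
$A_2$, and let $f$ be its last vertex. These paths are disjoint, and they meet $F$ only
in $f_1$ and $f$, respectively. Joining them by the path given by~\eqref{eq:fan}, we
obtain an $s_1,s_2$-path through $U'$ that contains $F$. By
Lemma~\ref{lem:frame}(iii), we have $w(Q')\ge w(F)>\lambda(x)$. The attachment that
follows $Q'$ on $R'$ is as required.
\end{proof}

\section{Graphs with no vertex common to all routes}\label{sec:negative}

All weights in this section are equal to $1$. The examples are based on the Petersen
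graph and are well known; we record which induced subgraphs they exclude. Recall that
the Petersen graph is hypohamiltonian: it has no Hamiltonian cycle, but each of its ten
vertices is missed by a cycle of length nine.

\begin{lem}\label{lem:Petersen}
The Petersen graph is $P_6$-free.
\end{lem}

\begin{proof}
Represent the vertices by the $2$-subsets of $\{1,\dots,5\}$, two of them being
adjacent when they are disjoint. Up to symmetry, the only induced path on five vertices
is $(12,34,15,23,14)$. The two other neighbors of $14$ are $25$ and $35$, and they are
adjacent to $34$ and $12$, respectively. Hence this path cannot be extended.
\end{proof}

\begin{prop}\label{prop:negative}
Let $H$ be a connected graph that is not a path on at most five vertices. Then there is
a $2$-connected $H$-free graph in which no vertex belongs to all longest cycles.
\end{prop}

\begin{proof}
If $H$ is a path, then the Petersen graph is such a graph, by
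Lemma~\ref{lem:Petersen}.

If $H$ contains a cycle, subdivide every edge of the Petersen graph $|V(H)|$ times. The
resulting graph has girth greater than $|V(H)|$, so it is $H$-free. Its longest cycles
are the subdivided $9$-cycles. Each original vertex is missed by one of them, together
with all vertices subdividing the edges incident with it.

Otherwise, $H$ is a tree with a vertex of degree at least three, so it contains an
induced claw $K_{1,3}$. Replace every vertex of the Petersen graph by a triangle,
attaching its three incident edges to different vertices of the triangle. The resulting
graph is $2$-connected and claw-free. Only three edges leave each triangle, so every
cycle other than these triangles enters each of them at most once and corresponds to a
cycle of the Petersen graph. Hence no cycle has more than $27$ vertices. Conversely,
each $9$-cycle of the Petersen graph gives a cycle on $27$ vertices. Every triangle is
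therefore missed by a longest cycle.
\end{proof}

\begin{prop}\label{prop:P8}
There is a connected $P_8$-free graph with no Gallai vertex.
\end{prop}

\begin{proof}
Delete a vertex of the Petersen graph and attach a leaf to each of its three former
neighbors. This is the twelve-vertex graph of~\cite{WV,Zam}, which has no Gallai
vertex. An induced path in it contains at most two leaves and, by
Lemma~\ref{lem:Petersen}, at most five other vertices.
\end{proof}

\section{Positive results}\label{sec:positive}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose for a contradiction that a vertex $x$ of maximum rank is missed by a route $R$.
Let $(R,U)$ be the frame with $x\in U$. Unless stated otherwise, the symbols $S$, $B$,
and $T(\cdot)$ refer to this frame. We will find an attachment $y$ with
$\rk(y)>\rk(x)$.

By Lemma~\ref{lem:segment}, there is an attachment $s$ such that the segment $Q$
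containing $s^-$ satisfies $w(Q)>\lambda(x)$. Let $Y=\{z^-: z\in S\}$. By
Lemma~\ref{lem:frame}, this is an independent subset of $B$. Among the attachments
adjacent to $s^-$, one of which is $s$, choose $y$ so that
\begin{enumerate}[(a)]
\item $|T(y)\cap Y|$ is maximum, and
\item subject to (a), $|T(y)|$ is maximum.
\end{enumerate}

\medskip
\noindent\emph{Case 1: $y$ is not complete to $U$.}
By Lemma~\ref{lem:P5}(i), the attachment $y$ satisfies (A1). It also satisfies (A2).
Indeed, an attachment whose trace properly contains $T(y)$ would be adjacent to $s^-$
and would contradict (a) or (b). Thus $y$ is an anchor of $(R,U)$. Since $s^-\in T(y)$,
condition (A1) implies that $V(Q)\subseteq T(y)$. Hence
\[
\lambda(y)\ge w(Q)>\lambda(x),
\]
and so $\rk(y)>\rk(x)$.

\medskip
\noindent\emph{Case 2: $y$ is complete to $U$.}
We show that $\lambda(y)\ge\lambda(x)$ and $d(y)>d(x)$.

For the first inequality we may assume that $\lambda(x)>0$. Let $(R_0,U_0)$ be a frame
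in which $x$ is an anchor of value $\lambda(x)$. Denote by $B_0$ the far part of this
frame and by $T_0$ the trace of $x$ in it. By Lemma~\ref{lem:trace}, we have
$T_0\subseteq U$. Thus $y\notin T_0$, and $y$ is complete to the nonempty set $T_0$.
Since $T_0$ is a union of components of $G[B_0]$, the vertex $y$ belongs neither to
$B_0$ nor to $U_0$. Hence $y$ is an attachment of $(R_0,U_0)$. Its trace in that frame
contains $T_0$, and therefore equals $T_0$, because $x$ satisfies (A2). It follows that
$y$ is also an anchor of $(R_0,U_0)$, with the same value as $x$. Consequently,
$\lambda(y)\ge\lambda(x)$.

For the second inequality we claim that
\begin{equation}\label{eq:degree}
\text{for every $z\in S$, the vertex $y$ is adjacent to $z$ or to $z^-$.}
\end{equation}
This is clear for $z=y$. Suppose that some $z\in S\setminus\{y\}$
violates~\eqref{eq:degree}. Then $z$ and $y$ are nonadjacent and
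$z^-\in T(z)\setminus T(y)$. As $Y$ is independent, no vertex of $T(y)\cap Y$ is
adjacent to $z^-$. By Lemma~\ref{lem:P5}(ii), all vertices of $T(y)\cap Y$ then belong
to $T(z)$. Hence $T(z)\cap Y$ properly contains $T(y)\cap Y$, and in particular it
contains $s^-$. This contradicts (a) and proves~\eqref{eq:degree}.

The pairs $\{z,z^-\}$, for $z\in S$, are disjoint from each other and from $U$. Since
$y$ is complete to $U$, we get $d(y)\ge |U|+|S|$. On the other hand, all neighbors of
$x$ lie in $(U\setminus\{x\})\cup S$, so $d(x)\le |U|+|S|-1$. Therefore
$\rk(y)>\rk(x)$.

\medskip
Both cases contradict the choice of $x$, and the theorem follows.\qed

\begin{rem}\label{rem:Petersen}
The two kinds of routes were treated in the same way except for minor details and for
Lemma~\ref{lem:segment}. In view of the Petersen graph, any extension of
Corollary~\ref{cor:paths} to $P_6$-free graphs would have to use the ends of the paths
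in a more essential way.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:dichotomy}}

If $H$ is a path on at most five vertices, then every $H$-free graph is $P_5$-free, and
statement (i) follows from Corollary~\ref{cor:cycles}. For every other connected graph
$H$, statement (i) fails by Proposition~\ref{prop:negative}.\qed

\section{Open questions and possible generalizations}\label{sec:open}

For longest paths, two connected forbidden induced subgraphs remain.

\begin{question}
Does every connected $P_6$-free graph have a Gallai vertex? Does every connected
$P_7$-free graph?
\end{question}

In a connected $P_6$-free graph, some set of at most four vertices meets every longest
path~\cite{LNR}. Both parts of Lemma~\ref{lem:P5} use the absence of $P_5$, so a
different notion of anchor would be needed for these classes.

We have considered only connected forbidden graphs. The disconnected ones that are
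induced subgraphs of $P_5$ are covered by our results, which suggests the following
extension of Theorem~\ref{thm:dichotomy}.

\begin{question}
For which disconnected graphs $H$ do the longest cycles of every $2$-connected $H$-free
graph have a common vertex?
\end{question}

Finally, the level of a vertex is defined in terms of longest paths, so
Theorem~\ref{thm:main} does not by itself give an efficient algorithm. For
$2P_2$-free graphs it is enough to take a vertex of maximum degree~\cite{GS}.

\begin{question}
Can a Gallai vertex of a given connected $P_5$-free graph be found in polynomial time?
\end{question}

\end{document}
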